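\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\la}{\lambda}

\begin{document}

\title[Well--Poised Macdonald Functions and a Gauss Decomposition]
{Well--Poised Macdonald Functions and Jackson Coefficients
on $BC_n$ from a Gauss Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nine part theorem of Coskun and Gustafson on the elliptic functions
$W_{\la/\mu}$ and $\omega_{\la/\mu}$ is proved directly from the
combinatorial definition. All branching matrices are diagonalized by the
lower factor in the Gauss decomposition of an explicit matrix of theta
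products, and this factor is shown to consist of values of $W_\mu$ at
partitions. Symmetry, duality, the cocycle identity, the
${}_{10}\varphi_9$ transformation and both $BC_n$ Jackson sums then follow
by matrix multiplication.
\end{abstract}

\maketitle

\section{Introduction}

A short, self--contained proof is given of the main theorem of Coskun and
Gustafson \cite[Theorem 3.3]{CG}. The theorem says that the functions
$W_\la$, defined by a branching rule, are symmetric and solve an
interpolation problem, and that they and the Jackson coefficients
$\omega_{\la/\mu}$ satisfy $BC_n$ analogues of the identities of Jackson
and Bailey. The $\omega$--Jackson sum \cite[Theorem 4.3]{CG} comes out of
the same computation.

The proof in \cite{CG} is a simultaneous induction on all nine statements.
It contains further inductions, an iterated residue computation using the
sum of Frenkel and Turaev \cite{FT}, and a limit $r\to t$. Rains \cite{R1}
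obtained the results independently. He constructs interpolation functions
from vanishing conditions, and proves in turn a difference equation, extra
vanishing, the Jackson and Bailey identities, and a symmetry of binomial
coefficients under conjugation of partitions. These lead to the connection
coefficients and to the branching rule \cite[Corollary 4.14, Theorem
4.16]{R1}, which identifies his functions with $W_\la$. Another approach
\cite{R2} rests on elliptic beta integrals. See \cite{RW} for a survey.

The argument below needs no construction of interpolation functions, no
conjugation symmetry and no previously known summation or integral. Read
by columns, the branching matrix $T$ is a difference operator. This gives
$T\widetilde R=RU$, where $R$ and $\widetilde R$ are explicit matrices of
theta products and $U$ is upper triangular. If $L$ and $\widetilde L$ are
the lower Gauss factors of $R$ and $\widetilde R$, then
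$L^{-1}T\widetilde L$ is both lower and upper triangular, hence diagonal.
This already proves that $W_{\la/\mu}$ is symmetric. Moreover, products of
the diagonal entries reproduce the entries of $R$. It follows that $L$ is
the matrix of values of $W_\mu$ at partitions, and the rest is formal.

Several ingredients are due to Rains. The symbols $\Delta$ and $C^\pm$,
the operator $D$ with Lemma~\ref{lem:D}, its triangularity on two grids,
the device of letting the grids coincide, and the passage from one step to
the whole cocycle identity by analytic continuation all come from
\cite{R1}. The products $F_\nu$ are his ``Cauchy'' case and go back to
Okounkov \cite[Lemma 6.3]{O}; see also Mimachi \cite{Mi}. In the theory of
\cite{R1}, Lemma~\ref{lem:col} is a consequence of the conjugation
symmetry, and the factorization \eqref{eq:Z} is derived in
\cite[\S2]{R3} from that completed theory. The deductions of duality from
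the Jackson sum and of the ${}_{10}\varphi_9$ transformation from the
cocycle identity are as in \cite{CG}. The contribution here is the direct
proof of Lemma~\ref{lem:col} and the argument of
Proposition~\ref{prop:key}, which allow \eqref{eq:Z} to be reached first.
Everything that is used is proved.

Definitions and the vanishing property are in \S\ref{sec:def}. The main
theorem is stated and proved in \S\ref{sec:W}, and the $\omega$--Jackson
sum is read off in \S\ref{sec:omega}.

\section{Elliptic Macdonald Functions and Jackson Coefficients}
\label{sec:def}

For $|p|<1$ let $E(x)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x)$. For $p\neq0$
its zeros are simple and form the set $p^{\Z}$, and
\begin{equation}\label{eq:E}
E(x)=-xE(1/x)=-xE(px).
\end{equation}
The \emph{content} of the box $(i,k)$ is $q^{k-1}t^{1-i}$. Put
$(x)_m=\prod_{j=0}^{m-1}E(xq^j)$ and
$(x)_\la=\prod_i(xt^{1-i})_{\la_i}$. Several arguments denote a product.
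We write $\la'$ for the conjugate partition, $n(\la)=\sum(i-1)\la_i$,
$t^{\delta(n)}=(t^{n-1},\dots,t,1)$, and
\[
\Delta_\la(b|u_1,u_2,\dots)=\prod_j\frac{(u_j)_\la}{(qb/u_j)_\la},
\qquad\text{so that}\quad \Delta_\la(b|u)^{-1}=\Delta_\la(b|qb/u).
\]

All identities are between meromorphic functions of the variables and
parameters. We may therefore assume in proofs that $p\ne0$, that
$q^it^j\notin p^{\Z}$ for $(i,j)\ne(0,0)$, and that the other parameters
are generic. We may also assume $|t|=1$, since a meromorphic function of
$t$ is determined by its values at generic points of the unit circle.

For a box $s=(i,k)$ of $\la$ let $s^-_\la=q^{\la_i-k}t^{\la'_k-i}$ and
$s^+_\la=q^{\la_i+k-1}t^{2-\la'_k-i}$, and set
\begin{gather*}
C^\pm_\la(x)=\prod_{s\in\la}E(xs^\pm_\la),\qquad
e_\la(b)=\prod_i(qbt^{1-2i})_{2\la_i},\\
G_\la(b)=\frac{e_\la(b)}{C^-_\la(t)\,C^+_\la(qb/t)},\qquad
\Gamma_\la(b)=b^{|\la|}C^+_\la(b).
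\end{gather*}
Let $\la$ have at most $n$ parts. Grouping the boxes of row $i$ by the
height $j$ of their column gives
\begin{equation}\label{eq:rows}
\begin{aligned}
C^-_\la(x)&=(xt^{n-1})_\la\prod_{i<j\le n}
 \frac{(xt^{j-i-1})_{\la_i-\la_j}}{(xt^{j-i})_{\la_i-\la_j}},\\
C^+_\la(x)&=\frac{\prod_i(xt^{2-2i})_{2\la_i}}{(xt^{1-n})_\la}
 \prod_{i<j\le n}
 \frac{(xt^{2-i-j})_{\la_i+\la_j}}{(xt^{3-i-j})_{\la_i+\la_j}}.
\end{aligned}
\end{equation}
Hence the two products that recur in \cite{CG} are
\begin{equation}\label{eq:P}
P_\la(b):=\prod_{i<j\le n}
\frac{(t^{j-i+1})_{\la_i-\la_j}(qbt^{2-i-j})_{\la_i+\la_j}}
     {(t^{j-i})_{\la_i-\la_j}(qbt^{1-i-j})_{\la_i+\la_j}}
=\Delta_\la(b|t^n)\,G_\la(b)
\end{equation}
and
\begin{multline}\label{eq:K}
K_\la(b):=\frac{(bt^{1-n})_\la}{(qt^{n-1})_\la}
\prod_{i}\frac{E(bt^{2-2i}q^{2\la_i})}{E(bt^{2-2i})}(qt^{2i-2})^{\la_i}\\
\cdot\prod_{i<j\le n}
\frac{(qt^{j-i})_{\la_i-\la_j}(bt^{3-i-j})_{\la_i+\la_j}}
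     {(qt^{j-i-1})_{\la_i-\la_j}(bt^{2-i-j})_{\la_i+\la_j}}
=\frac{q^{|\la|}t^{2n(\la)}e_\la(tb)}{C^-_\la(q)\,C^+_\la(b)}.
\end{multline}
(In \cite{CG} the first fraction is kept outside $K_\la$.)

\subsection{The Combinatorial $W_\la$ Functions}
Write $\mu\prec\la$ if $\la_1\ge\mu_1\ge\la_2\ge\mu_2\ge\cdots$. In that
case put $d_j=\mu_{j-1}-\la_j$ and
\begin{multline}\label{eq:h}
h_{\la\mu}(b)=\prod_{1\le i<j}
\frac{(q^{\mu_i-\mu_{j-1}}t^{j-i},\,q^{\la_i-\mu_{j-1}+1}t^{j-i-1},\,
       bq^{\la_i+\la_j}t^{3-i-j})_{d_j}}
     {(q^{\mu_i-\mu_{j-1}+1}t^{j-i-1},\,q^{\la_i-\mu_{j-1}}t^{j-i},\,
       bq^{\la_i+\la_j+1}t^{2-i-j})_{d_j}}\\
\cdot\prod_{1\le i<j-1}
\frac{(bq^{\mu_i+\la_j+1}t^{1-i-j})_{d_j}}
     {(bq^{\mu_i+\la_j}t^{2-i-j})_{d_j}}
\prod_{i\ge1}\frac{E(bt^{1-2i}q^{2\mu_i})}{E(bt^{1-2i})}
\frac{(bt^{1-2i})_{\mu_i+\la_{i+1}}}{(qbt^{-2i})_{\mu_i+\la_{i+1}}}
\,t^{id_{i+1}}.
\end{multline}
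Otherwise put $h_{\la\mu}=0$. The function of one variable is
\[
W_{\la/\mu}(x;a,b)=
\frac{\Delta_\la(b|1/x,ax)}{\Delta_\mu(b/t|1/x,ax)}\,h_{\la\mu}(b).
\]
Let $\WW$ be the matrix with $(\la,\mu)$ entry $W_{\la/\mu}$. The
recursion that defines the functions of $N$ variables reads
\begin{equation}\label{eq:Wprod}
\WW(x_1,\dots,x_N;a,b)=\prod_{i=1}^N\WW(x_it^{i-N};at^{2N-2i},bt^{N-i}),
\end{equation}
with the factors ordered from left to right, and $W_\la=W_{\la/0}$. For
partitions with at most $n$ parts we abbreviate
\[
W_\mu[\la;b,c]=W_\mu(q^\la t^{\delta(n)};bt^{2-2n},ct^{1-n}).
\]
This is the $(\mu,0)$ entry of
$\prod_{i=1}^n\WW(q^{\la_i};bt^{2-2i},ct^{1-i})$. It does not depend on
$n$, because $W_{\nu/0}(1;a,b)=\delta_{\nu0}$.

We describe partitions by their columns. Given $m\ge\la_1$, put
\[
z_k=z_k(\la)=q^{k-1}t^{-\la'_k}\qquad(1\le k\le m).
\]
For $\mu\prec\la$, let $J\subseteq\{1,\dots,m\}$ be the set of columns
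that meet $\la/\mu$.

\begin{lemma}
Let $\mu\prec\la$ and
$\beta_\la(s;b)=E(qs^-_\la,bs^+_\la)/E(ts^-_\la,qbs^+_\la/t)$. Then
\begin{align}
\frac{\Delta_\la(b|u)}{\Delta_\mu(b/t|u)}
&=\frac1{(qb/u)_m}\prod_{k\in J}E(utz_k)\prod_{k\notin J}E(qbz_k/u),
\label{eq:tel}\\
h_{\la\mu}(b)&=\frac{e_\mu(b)}{e_\mu(b/t)}
\prod_{s=(i,k)\in\la,\ k\notin J}
\frac{t\,\beta_\la(s;b)}{\beta_\mu(s;b/t)}.\label{eq:hook}
\end{align}
\end{lemma}

\begin{proof}
The box of $\la/\mu$ in column $k$ has content $tz_k$. The contribution of
column $k$ to $(w/t)_\mu/(w)_\la$ telescopes to $1/E(wq^{k-1})$ if
$k\in J$, and to $E(wz_k)/E(wq^{k-1})$ otherwise. This gives
\eqref{eq:tel}.

The columns $k\notin J$ of height $l$ are the $d=d_{l+1}$ columns with
$\la_{l+1}<k\le\mu_l$. Over this range $(xq^{-\mu_l})_d=\prod_kE(xq^{-k})$
and $(xq^{\la_{l+1}})_d=\prod_kE(xq^{k-1})$. So the factors with indices
$(i,j)=(i,l+1)$ in the first two products of \eqref{eq:h} give
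$\prod_k\beta_\la(s;b)/\beta_\mu(s;b/t)$ with $s=(i,k)$, except that the
second product lacks its factor $i=l$. The $l$th factor of the third
product is this missing factor times
$t^{ld}(qbt^{1-2l})_{2\mu_l}/(qbt^{-2l})_{2\mu_l}$.
\end{proof}

By \eqref{eq:Wprod}, $W_\la(x_1,\dots,x_n)$ is a sum over chains
$\la=\la^1\succ\dots\succ\la^{n+1}=0$.

\begin{prop}\label{prop:van}
$W_\la[\nu;b,c]=0$ unless $\la\subseteq\nu$. If $\nu=\la$, only the chain
$\la^i=(\la_i,\la_{i+1},\dots)$ contributes.
\end{prop}

\begin{proof}
The $i$th factor of a term contains $E(q^{-\nu_i}w)$ for each content $w$
of $\la^i/\la^{i+1}$, so it vanishes if this strip contains the box
$(1,\nu_i+1)$. By descending induction on $i$, a nonzero term has
$\la^i_1\le\nu_i$ for all $i$. Interlacing now gives
$\la_{i+j-1}\le\la^i_j\le\la^{i+j-1}_1\le\nu_{i+j-1}$ for $i+j-1\le n$,
and both claims follow.
\end{proof}

\subsection{Multiple Series and Jackson Coefficients}
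The series that occurs in the theorem is
\begin{multline*}
{}_{10}\Phi_9[b,c,d,e,f,g;z,\nu\,\|\,w,\tau]\\
=\sum_{\tau\subseteq\la\subseteq\nu}K_\la(b)\,\Delta_\la(b|c,d,e,f,g)\,
W_\la[\nu;z,b]\,W_\tau[\la;b,w].
\end{multline*}
The Jackson coefficient of one variable is
\begin{equation}\label{eq:omega}
\omega_{\la/\mu}(x;r;a,b)=
\frac{\Delta_\la(b|1/x,ax)}{\Delta_\mu(b/r|1/x,ax)}\,
\Delta_\mu(b/r|r)\,K_\mu(b/r)\,W_\mu[\la;b,b/r].
\end{equation}
The matrix $\Omega=(\omega_{\la/\mu})$ is extended to $N$ variables by
\[
\Omega(x_1,\dots,x_N;r;a,b)=
\prod_{i=1}^N\Omega(x_ir^{i-N};r;ar^{2N-2i},br^{N-i}),
\]
and $\omega_\la=\omega_{\la/0}$.

\section{The $W$--Jackson Sum}\label{sec:W}

We first evaluate the single term left by Proposition~\ref{prop:van}.

\begin{prop}\label{prop:norm}
We have
\begin{equation}\label{eq:norm}
W_\la[\la;b,c]=\Big(\frac b{qc}\Big)^{|\la|}t^{-2n(\la)}\,
\frac{(qc)_\la\,C^-_\la(q)\,C^+_\la(b)}{(b/c)_\la\,e_\la(tc)}.
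\end{equation}
\end{prop}

\begin{proof}
Let $m=\la_1$ and $\mu=(\la_2,\la_3,\dots)$. The left side equals
$W_{\la/\mu}(q^m;b,c)\,W_\mu[\mu;b/t^2,c/t]$. Here $J=\{1,\dots,m\}$. With
$s$ running over the first row of $\la$, \eqref{eq:tel}, \eqref{eq:hook}
and \eqref{eq:E} give
\begin{align*}
W_{\la/\mu}(q^m;b,c)
&=\frac{e_\mu(c)}{e_\mu(c/t)}\,
  \frac{\prod_sE(1/(qs^-_\la),\,bs^+_\la)}{(q^{m+1}c,\,q^{1-m}c/b)_m}\\
&=\Big(\frac b{qc}\Big)^mt^{-|\mu|}\frac{e_\mu(c)}{e_\mu(c/t)}\,
  \frac{\prod_sE(qs^-_\la,\,bs^+_\la)}{(q^{m+1}c,\,b/c)_m}.
\end{align*}
The right side of \eqref{eq:norm} obeys the same recursion. Indeed
$n(\la)=n(\mu)+|\mu|$, $(x)_\la=(x)_m(x/t)_\mu$ and
$e_\la(tc)=(qc)_{2m}e_\mu(c/t)$, while the rows below the first contribute
$C^-_\mu(q)C^+_\mu(b/t^2)$ to $C^-_\la(q)C^+_\la(b)$.
\end{proof}

\begin{theorem}[Coskun--Gustafson]\label{thm:main}
Let $\la,\mu,\nu,\tau$ have at most $n$ parts. In
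\textup{(1)--(3)} let $x=(x_1,\dots,x_n)$ and $B=bt^{n-1}$.
\begin{enumerate}
\item
\textup{(a)} $W_\la(x;a,b)$ is invariant under permutations of the $x_i$
and under $x_i\mapsto1/(ax_i)$. It is a sum of products
$\prod_if_i(x_i)$, where $f_i$ is elliptic and
$(qbx_i,qb/(ax_i))_{\la_1}f_i(x_i)$ is holomorphic on $\C^*$.

\noindent\textup{(b)} $W_\la(q^\nu t^{\delta(n)};a,b)=0$ if
$\la\not\subseteq\nu$.

\noindent\textup{(c)} If $\nu\not\subseteq\la$ and $\nu_1\le\la_1$, then
\[
W_\la(x;a,b)\prod_{i=1}^n
\frac{(qbx_i,qb/(ax_i))_{\la_1}}{(1/x_i,ax_i)_{\la_1}}
\]
vanishes at the point $x_i=q^{-\nu_{n+1-i}}t^{n-i}/b$.

\noindent\textup{(d)} $W_\la(q^\la t^{\delta(n)};a,b)$ equals
\begin{multline*}
\Big(\frac a{qb}\Big)^{|\la|}\prod_{i=1}^n
\frac{(qbt^{n-i},qt^{n-i})_{\la_i}(at^{2n-2i})_{2\la_i}}
     {(at^{n-i}/b,at^{n-i})_{\la_i}(qbt^{n+1-2i})_{2\la_i}}
\,t^{(n+1-2i)\la_i}\\
\cdot\prod_{i<j\le n}
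\frac{(qt^{j-i-1})_{\la_i-\la_j}(at^{2n-i-j})_{\la_i+\la_j}}
     {(qt^{j-i})_{\la_i-\la_j}(at^{2n+1-i-j})_{\la_i+\la_j}}.
\end{multline*}

\item \textup{(Duality.)} With $s=a't^{n-1}/b$, the expression
\[
\frac{W_\la(s^{-1}q^\nu t^{\delta(n)};as^2,bs)}
     {P_\la(sB)\,\Delta_\la(sB|s,ast^{n-1})}
\]
is invariant under the exchange $(\la,a')\leftrightarrow(\nu,a)$.

\item \textup{($W$--Jackson sum.)}
\begin{equation}\label{eq:WJ}
\frac{W_\la(x/s;as^2,bs)}{P_\la(sB)\,\Delta_\la(sB|s,ast^{n-1})}
=\sum_{\mu\subseteq\la}
\frac{K_\mu(B)\,W_\mu[\la;sB,B]}{P_\mu(B)\,\Delta_\mu(B|ast^{n-1})}\,
W_\mu(x;a,b).
\end{equation}

\item \textup{(Cocycle identity.)}
\begin{multline*}
\omega_{\nu/\tau}(1/(rs);rs;ar^2s^2,brs)\\
=\sum_{\tau\subseteq\la\subseteq\nu}
\omega_{\nu/\la}(1/s;s;ar^2s^2,brs)\,\omega_{\la/\tau}(1/r;r;ar^2,br).
\end{multline*}

\item \textup{(Bailey transformation.)} If $\gamma=qb^2/(cde)$ and
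$z=q\gamma b/(fg)$, then
\begin{multline*}
\frac{(qb/f,qb/g,q\gamma,q\gamma/(fg))_\nu}
     {(qb,qb/(fg),q\gamma/f,q\gamma/g)_\nu}\,
\frac{(\gamma c/b,\gamma e/b)_\tau}{(c,e)_\tau}\\
\cdot{}_{10}\Phi_9[b,c,d,e,f,g;z,\nu\,\|\,b/d,\tau]\\
={}_{10}\Phi_9[\gamma,\gamma c/b,\gamma d/b,\gamma e/b,f,g;
 z,\nu\,\|\,b/d,\tau].
\end{multline*}

\item For every $N$, $\omega_{\la/\mu}(x_1,\dots,x_N;r;a,b)$ is invariant
under permutations of the $x_i$ and under $x_i\mapsto1/(ax_i)$.

\item For $x\in\C^*$, $N\ge1$ and $B=br^{N-1}$,
\begin{multline*}
\omega_{\la/\mu}(xr^{\delta(N)};r;a,b)=
\frac{\Delta_\la(B|1/x,axr^{N-1},r^N)\,\Delta_\mu(b/r|r)}
     {\Delta_\mu(b/r|1/x,axr^{N-1})\,\Delta_\la(B|r)}\\
\cdot K_\mu(b/r)\,W_\mu[\la;B,b/r].
\end{multline*}

\item For every $N$, and in particular for $N=2$,
$W_{\la/\mu}(x_1,\dots,x_N;a,b)$ is symmetric.

\item Identity \eqref{eq:WJ} holds in $n+1$ variables for
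$(\la_1,\dots,\la_n,0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.3]{CG}, where (3) is written with
$(at^{-2n},bt^{-n})$ in place of $(a,b)$. Three points in the arXiv text
have to be read as follows.

First, the pole condition in (1a) is expressed there through the span of
$1$, $1/E(bq^jx)$ and $1/E(bq^j/(ax))$, $1\le j\le\la_1$. For $p=0$ that
form follows from \eqref{eq:tel} by partial fractions. For $p\ne0$ the span
contains no nonconstant elliptic function, and (1a) is the corresponding
condition. Second, the products in \eqref{eq:h} carry no upper bound on
$j$, which amounts to appending a zero part to the partitions. Without
this, (8) would fail for $\la=(1)$. Third, on the left of (5) the entry $z$
is misprinted as $q\gamma b$. The explicit form of the transformation in
the proof in \cite{CG} agrees with (5).
\end{remark}

For the proof, fix $m\ge1$ so that the rectangle $(m^n)$ contains all the
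partitions concerned. Matrices are indexed by the $\binom{m+n}m$
partitions in $(m^n)$, listed in a linear order $\le$ that refines
inclusion. The symbols $\Delta$, $G$, $\Gamma$, $\Lambda$ without a
subscript denote diagonal matrices. Define the lower triangular matrices
\[
T(b)=G(b)^{-1}h(b)\,G(b/t),\qquad
M_{\la\mu}(b,c)=\Delta_\la(b|b/c)\,K_\mu(c)\,W_\mu[\la;b,c],
\]
and, for any list $\mathbf u$ of parameters,
\begin{align*}
T(b|\mathbf u)&=\Delta(b|\mathbf u)\,T(b)\,\Delta(b/t|\mathbf u)^{-1},\\
M(b,c|\mathbf u)&=\Delta(b|\mathbf u)\,M(b,c)\,\Delta(c|\mathbf u)^{-1}.
\end{align*}
Thus $\WW(x;a,b)=G(b)\,T(b|1/x,ax)\,G(b/t)^{-1}$. By \eqref{eq:hook},
\eqref{eq:K} and \eqref{eq:norm},
\begin{equation}\label{eq:diag}
T_{\la\la}(b)=\Gamma_\la(b)/\Gamma_\la(b/t),\qquad
M_{\la\la}(b,c)=\Gamma_\la(b)/\Gamma_\la(c).
\end{equation}

The parameters of the $i$th factor of $\Omega(x_1,\dots,x_N;r;a,b)$, and
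for $r=t$ of \eqref{eq:Wprod}, are
\begin{equation}\label{eq:par}
b_i=br^{N-i},\qquad u_i=r^{N-i}/x_i,\qquad v_i=ar^{N-i}x_i.
\end{equation}
Note that $qb_i^2/(ru_iv_i)=qb^2/(ar)$ does not depend on $i$, and that
\begin{equation}\label{eq:Lambda}
\prod_{i=1}^N\frac{\Delta_\nu(b_i|u_i,v_i)}{\Delta_\nu(b_i/r|u_i,v_i)}
=\prod_{i=1}^N\frac{(qbx_i/r,\,qb/(arx_i))_\nu}{(qbx_i,\,qb/(ax_i))_\nu}
=:\Lambda_\nu(x;r;a,b)
\end{equation}
is symmetric in the $x_i$.

\subsection{The Branching Matrix as a Difference Operator}
Let $\eta^2=qbt$, $\alpha_0=q^{m-1}\eta$ and
$y(\la)=(\eta z_1(\la),\dots,\eta z_m(\la))$. For $\sigma\in\{\pm1\}^m$
put
\[
\Pi_\sigma(y)=\prod_{1\le k<j\le m}
\frac{E(qy_k^{\sigma_k}y_j^{\sigma_j})}{E(y_k^{\sigma_k}y_j^{\sigma_j})}.
\]

\begin{lemma}\label{lem:col}
Let $\mu\prec\la$ and $y=y(\la)$, and let $\sigma_k=1$ for $k\in J$ and
$\sigma_k=-1$ otherwise. Then
\[
T_{\la\mu}(b)=\Pi_\sigma(y)\prod_{k=1}^m
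\frac{E(\alpha_0y_k^{-\sigma_k})}{E(y_k^2)}\prod_{k\notin J}z_k^{-1}.
\]
\end{lemma}

\begin{proof}
Put $A_i=\eta q^{\la_i}t^{-i}$ and $A'_i=\eta q^{\mu_i}t^{-i}$, with
$A'_0=q\alpha_0$. For a column $k$ write $w=y_k^{\sigma_k}$ and
\[
Q_k=\prod_{i=1}^{\la'_k}E\Big(A_iw,\frac{tA_i}{qw}\Big)\Big/
    \prod_{i=1}^{\mu'_k}E\Big(A'_iw,\frac{A'_i}{qw}\Big).
\]
With $s=(i,k)$, the four arguments are
$qs^-_\la$, $bs^+_\la$, $qs^-_\mu$, $bs^+_\mu/t$ if $k\notin J$, and
$qbs^+_\la/t$, $ts^-_\la$, $qbs^+_\mu/t^2$, $ts^-_\mu$ if $k\in J$. Also
$e_\la(b)/e_\mu(b)=\prod_{k\in J}E(y_k^2,qy_k^2)$. So \eqref{eq:hook} and
the definition of $G$ give
\begin{equation}\label{eq:TQ}
T_{\la\mu}(b)=\prod_{k\notin J}t^{\la'_k}Q_k\;
\prod_{k\in J}\frac{Q_k}{E(y_k^2,qy_k^2)}.
\end{equation}
Compare $Q_k$ with
\[
S_k=\prod_{j>k,\ j\in J}\frac{E(qy_jw)}{E(y_jw)}
    \prod_{j>k,\ j\notin J}\frac{E(y_j/(qw))}{E(y_j/w)}.
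\]
Along the columns of height $i$ the $y_j$ form a geometric progression with
ratio $q$. It runs from $tA_{i+1}$ to $A'_i/q$ outside $J$, and then from
$A'_i$ to $A_i/q$ inside $J$. In $S_k$ these two runs telescope to
\[
E(tA_{i+1}/(qw))/E(A'_i/(qw))\qquad\text{and}\qquad E(A_iw)/E(A'_iw).
\]
For $i=0$ only the first run is present. The run containing $k$ is cut so
that it starts at $qy_k$. Therefore
\[
S_k=\frac{Q_k\,E(y_k^2)}{E(\alpha_0/w)}\quad(k\notin J),\qquad
S_k=\frac{Q_k}{E(qy_k^2)\,E(\alpha_0/w)}\quad(k\in J).
\]
Finally $E(x/q)/E(x)=q^{-1}E(q/x)/E(1/x)$, so that
$\prod_kS_k=\Pi_\sigma(y)\prod_{j\notin J}q^{1-j}$. Substitution in
\eqref{eq:TQ} completes the proof.
\end{proof}

Let $\Theta$ be the space of holomorphic functions on $(\C^*)^m$ that are
invariant under permutations and under $y_k\mapsto1/y_k$, and satisfy
$f(py_1,y_2,\dots)=(py_1^2)^{-n}f(y)$. These relations determine all
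Laurent coefficients of $f$ from those with exponents
$n\ge j_1\ge\dots\ge j_m\ge0$. Hence $\dim\Theta\le\binom{m+n}m$.

\begin{lemma}[Rains]\label{lem:D}
If $t^nq^{m-1}\alpha_1\alpha_2\alpha_3=\alpha_0$, then $\Theta$ is
preserved by the operator
\begin{gather*}
(Df)(y)=\sum_{\sigma\in\{\pm1\}^m}D_\sigma(y)\,
f(t^{\sigma_1/2}y_1,\dots,t^{\sigma_m/2}y_m),\\
D_\sigma(y)=\Pi_\sigma(y)\prod_{k=1}^m
\frac{E(\alpha_0y_k^{-\sigma_k},\alpha_1y_k^{\sigma_k},
        \alpha_2y_k^{\sigma_k},\alpha_3y_k^{\sigma_k})}
     {E(y_k^{2\sigma_k})}.
\end{gather*}
\end{lemma}

\begin{proof}
Permutations and inversions permute the terms of $Df$. By \eqref{eq:E},
$y_1\mapsto py_1$ multiplies a term with $\sigma_1=1$ by
$q^{1-m}\alpha_0(\alpha_1\alpha_2\alpha_3)^{-1}(pty_1^2)^{-n}
=(py_1^2)^{-n}$. Inversion gives the same multiplier for $\sigma_1=-1$.

The only possible poles are simple, along $y_k^2\in p^\Z$ or
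$y_jy_k^{\pm1}\in p^\Z$. Each of these hypersurfaces is the mirror of a
reflection composed of permutations, inversions and $p$--shifts. For
generic $u$, the quotient $Df/\prod_kE(uy_k,u/y_k)^n$ is invariant under
that reflection, so its order along the mirror is even. Hence there is no
pole.
\end{proof}

\subsection{The Gauss Decomposition}

\begin{prop}\label{prop:key}
The matrix $M(b,c)$ is regular at $c=b$, and $M(b,b)=I$. If
$uv=qb^2/(tc)$, then
\begin{equation}\label{eq:key}
T(b|u,v)\,M(b/t,c)=M(b,c)\,\Delta(b|u,v)\,\Delta(b/t|u,v)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a basis of products.} Put $\rho=qc/\eta$ and
\[
F_\nu(y)=\prod_{i=1}^n\prod_{k=1}^m
E(\rho q^{\nu_i}t^{1-i}y_k,\ \rho q^{\nu_i}t^{1-i}/y_k)\in\Theta,
\qquad y^*_k(\kappa)=\rho t\,z_k(\kappa).
\]
Since $\rho$ is generic, $F_\nu(y^*(\kappa))=0$ exactly when $k=\nu_i+1$
and $i=\kappa'_k$ for some $i,k$. This cannot happen for $\kappa=\nu$. It
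does happen if $\kappa\not\subseteq\nu$: take the largest $i$ with
$\kappa_i>\nu_i$. So the matrix $(F_\nu(y^*(\kappa)))_{\kappa,\nu}$ is upper
triangular and invertible, and the $F_\nu$ are a basis of $\Theta$.

\emph{Step 2: $D$ is triangular in this basis.} Take
\[
(\alpha_1,\alpha_2,\alpha_3)=(t/\eta)\,(u,\,v,\,qct^{-n}).
\]
Then $\alpha_1\alpha_2\alpha_3=\eta t^{-n}$, so Lemma~\ref{lem:D} applies.
A tilde will denote the substitution $b\mapsto b/t$, with
$\tilde\eta=\eta t^{-1/2}$ and $\tilde\rho=\rho t^{1/2}$.

The shift $\sigma$ takes $y^*(\kappa)$ to $\tilde y^*(\pi)$, where $\pi$
arises from $\kappa$ by adding a box to each column with $\sigma_k=-1$.
Suppose $\pi$ is not a partition in $(m^n)$. Then either
$(\sigma_k,\sigma_{k+1})=(1,-1)$ for two columns of equal height, or
$\sigma_1=-1$ and $\kappa'_1=n$. In these cases $D_\sigma(y^*(\kappa))=0$,
through the factor $E(qy_k/y_{k+1})$ or $E(\alpha_3/y_1)$ respectively.
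Hence $(D\widetilde F_\nu)(y^*(\kappa))$ is a combination of values
$\widetilde F_\nu(\tilde y^*(\pi))$ with $\pi\supseteq\kappa$, and it
vanishes unless $\kappa\subseteq\nu$. By Step 1,
\begin{equation}\label{eq:U}
D\widetilde F_\nu=\sum_{\kappa}F_\kappa\,U_{\kappa\nu}
\qquad\text{with $U$ upper triangular.}
\end{equation}

\emph{Step 3: $D$ acts as $T$ on the points $y(\la)$.} The shift $\sigma$
takes $y(\la)$ to $\tilde y(\mu)$, where $\mu$ arises from $\la$ by
removing a box from each column with $\sigma_k=1$. Suppose $\mu$ is not a
partition. Then either $(\sigma_k,\sigma_{k+1})=(1,-1)$ for two columns of
equal height, or $\sigma_m=1$ and $\la'_m=0$. Again $D_\sigma(y(\la))=0$,
in the second case through $E(\alpha_0/y_m)$. The remaining $\sigma$
correspond to the partitions $\mu\prec\la$. By \eqref{eq:E},
\[
z_k^{-1}\,\frac{E(y_k/\alpha_1,y_k/\alpha_2,y_k/\alpha_3)}{E(y_k^2)}
=t^n\,\frac{E(\alpha_1/y_k,\alpha_2/y_k,\alpha_3/y_k)}{E(y_k^{-2})}.
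\]
So Lemma~\ref{lem:col} and \eqref{eq:tel} give
\begin{gather*}
t^{n|J|}\,T_{\la\mu}(b|u,v,qct^{-n})=C\,D_\sigma(y(\la)),\\
C=t^{mn}/(qb/u,\,qb/v,\,t^nb/c)_m.
\end{gather*}
Define
\[
R_{\la\nu}(b,c)=\frac{F_\nu(y(\la))}{t^{n|\la|}\Delta_\la(b|qct^{-n})},
\]
which does not depend on the sign of $\eta$. Evaluating \eqref{eq:U} at
$y(\la)$, we get
\begin{equation}\label{eq:TR}
T(b|u,v)\,R(b/t,c)=C\,R(b,c)\,U.
\end{equation}

\emph{Step 4: the lower factor of $R$.} At $c=b$ we have
$y^*(\la)=y(\la)$, and $\rho$ is still generic. By Step 1, $R(b,b)$ is
upper triangular and invertible. The leading principal minors of $R(b,c)$
are therefore nonzero at $c=b$, and so also generically. Write
$R(b,c)=L(b,c)V(b,c)$, with $V$ upper triangular and $L$ lower triangular
with diagonal $\Gamma(b)\Gamma(c)^{-1}$. Then $L$ is meromorphic, it is
regular at $c=b$, and $L(b,b)=I$. By \eqref{eq:TR},
\[
L(b,c)^{-1}\,T(b|u,v)\,L(b/t,c)=C\,V(b,c)\,U\,V(b/t,c)^{-1}.
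\]
The left side is lower triangular and the right side is upper triangular,
so both are diagonal. By \eqref{eq:diag} they equal
$\Delta(b|u,v)\Delta(b/t|u,v)^{-1}$. Thus the proposition holds with $L$ in
place of $M$.

\emph{Step 5: $L=M$.} Apply Step 4 to each factor of \eqref{eq:Wprod}, with
$N=n$. By \eqref{eq:par} and \eqref{eq:Lambda}, with $d=qb^2/(at)$ the
product telescopes to
\[
\WW(x;a,b)=G(bt^{n-1})\,L(bt^{n-1},d)\,\Lambda(x;t;a,b)\,
L(b/t,d)^{-1}\,G(b/t)^{-1}.
\]
So $W_\mu(x;a,b)$ is a combination of the $\Lambda_\nu(x;t;a,b)$,
$\nu\le\mu$, with coefficients independent of $x$. In particular
$W_\mu[\la;b,c]$ is a combination, with coefficients independent of $\la$,
of the products
\[
\Psi_{\la\nu}=\prod_{i=1}^n
\frac{(qc\xi_i/t,\ qc/(bt\xi_i))_\nu}{(qc\xi_i,\ qc/(b\xi_i))_\nu},
\qquad \xi_i=q^{\la_i}t^{1-i},\quad \nu\le\mu.
\]
We claim that these are the entries of $R$ again:
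\begin{equation}\label{eq:self}
R_{\la\nu}/R_{0\nu}=\Delta_\la(b|b/c)\,\Psi_{\la\nu}/\Psi_{0\nu}.
\end{equation}
Add to $\la$ a box $(i,k)$ of content $w$. This changes $\xi_i$ from $w$ to
$qw$, and $z_k$ from $w$ to $w/t$. Put
$\zeta(x)=(x,qx/t)_\nu/(qx,x/t)_\nu$. Then $\Psi_{\la\nu}$ and
\[
\frac{F_\nu(y(\la))}{F_0(y(\la))}=\prod_{k=1}^m
\frac{(q^2cz_k,\ qc/(btz_k))_\nu}{(qcz_k,\ c/(btz_k))_\nu}
\]
are both multiplied by $\zeta(qcw)/\zeta(c/(bw))$. Next, $F_0(y(\la))$ is
multiplied by
\[
\frac{E(qct^{-n}w,\ c/(bw))}{E(qcw,\ ct^{-n}/(bw))}
=t^n\,\frac{E(qct^{-n}w,\ bw/c)}{E(t^nbw/c,\ qcw)},
\]
and so is $t^{n|\la|}\Delta_\la(b|qct^{-n},b/c)$. This proves
\eqref{eq:self}.

It follows that $M(b,c)$ is $R(b,c)$ times an upper triangular matrix. So
$L^{-1}M$ is upper triangular. It is also lower triangular by
Proposition~\ref{prop:van}, with unit diagonal by \eqref{eq:diag}. Hence
$M=L$.
\end{proof}

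\begin{cor}\label{cor:coc}
For any $g$, the matrices $X(b,c)=M(b,c|gbc)$ satisfy
\begin{equation}\label{eq:X}
X(b,c)\,X(c,d)=X(b,d).
\end{equation}
Equivalently, for $uv=qbc/d$,
\begin{equation}\label{eq:A}
M(b,c|u,v)\,M(c,d)=M(b,d)\,\Delta(b|u,v)\,\Delta(c|u,v)^{-1}.
\end{equation}
Equivalently again, for $uv=qcd/b$,
\begin{equation}\label{eq:B}
M(b,c)\,\Delta(c|u,v)\,M(c,d)=\Delta(b|bu/c,bv/c)\,M(b,d)\,\Delta(d|u,v).
\end{equation}
Moreover $M(b,c)^{-1}=M(c,b)$ and $M(b,b/t)=T(b)$.
\end{cor}

\begin{proof}
In \eqref{eq:A} put $v=gbc$ and $u=q/(gd)$. Then
$\Delta(b|u)=\Delta(b|gbd)^{-1}$, $\Delta(c|u)=\Delta(c|gcd)^{-1}$ and
$\Delta(b|u,v)\Delta(c|u,v)^{-1}=\Delta(d|gcd)\Delta(d|gbd)^{-1}$, so
\eqref{eq:A} becomes \eqref{eq:X}. Replacing $u,v$ by $qc/u,qc/v$ turns
\eqref{eq:A} into \eqref{eq:B}.

Let $c\to b/t$ in \eqref{eq:key}. Then $uv=qb$ and $\Delta(b|u,v)=I$, so
$T(b)=M(b,b/t)$. Thus \eqref{eq:key} is the case $b=tc$ of \eqref{eq:A};
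that is, $X(tb,d)=X(tb,b)X(b,d)$ for all $b,d$. Consequently the
meromorphic function $b\mapsto X(b,c)^{-1}X(b,d)$ on $\C^*$ is invariant
under $b\mapsto tb$. Since $|t|=1$ and $t$ is not a root of unity, it is
constant. Its value at $b=c$ is $X(c,d)$, which proves \eqref{eq:X}. The
case $d=b$ gives $M(b,c)M(c,b)=I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $x=(x_1,\dots,x_N)$, $B=br^{N-1}$ and $d=qb^2/(ar)$. With the
parameters \eqref{eq:par}, apply \eqref{eq:A} to each factor of the
following product. It telescopes:
\begin{equation}\label{eq:Z}
Z(x;r;a,b):=\prod_{i=1}^NM(b_i,b_i/r|u_i,v_i)
=M(B,d)\,\Lambda(x;r;a,b)\,M(d,b/r).
\end{equation}
By \eqref{eq:omega} and $T(b)=M(b,b/t)$, both families of functions are
diagonal rescalings of $Z$:
\begin{equation}\label{eq:both}
\begin{aligned}
\Omega(x;r;a,b)&=\Delta(B|r)^{-1}\,Z(x;r;a,b)\,\Delta(b/r|r),\\
\WW(x;a,b)&=G(bt^{N-1})\,Z(x;t;a,b)\,G(b/t)^{-1}.
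\end{aligned}
\end{equation}

\emph{Statements (6) and (8).} On the right of \eqref{eq:Z} the variables
occur only in $\Lambda$, which is symmetric and invariant under
$x_i\mapsto1/(ax_i)$.

\emph{Statement (1).} The invariance in (a) has just been shown. By
\eqref{eq:tel} with $m=\la_1$, the dependence on $x_i$ of each term of the
chain sum is a product of $\la_1$ factors $E(w/x_i,awx_i)$, divided by
$(qbx_i,qb/(ax_i))_{\la_1}$. The denominator consists of $\la_1$ factors of
the same form. Under $x_i\mapsto px_i$ each such factor is multiplied by
$1/(pax_i^2)$, whatever $w$ is. This proves (a). Part (b) is
Proposition~\ref{prop:van}. Part (d) is Proposition~\ref{prop:norm} for
$W_\la[\la;at^{2n-2},bt^{n-1}]$, rewritten by \eqref{eq:rows}.

For (c), note that $M_{\la\pi}=0$ unless $\pi\subseteq\la$. By
\eqref{eq:Z}, the function
$W_\la(x;a,b)\prod_i(qbx_i,qb/(ax_i))_{\la_1}$ is therefore a combination
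of the products
\[
\prod_{i=1}^n\prod_{k=1}^{\la_1}
E\big(qbx_iz_k(\pi),\ qbz_k(\pi)/(ax_i)\big),\qquad\pi\subseteq\la.
\]
We have $\nu\not\subseteq\pi$. Take the least $i$ with $\nu_i>\pi_i$, and
$k=\nu_i\le\la_1$. Then $\pi'_k=i-1$, so the coordinate
$x_{n+1-i}=q^{-\nu_i}t^{i-1}/b$ satisfies $qbx_{n+1-i}z_k(\pi)=1$. Hence
every product vanishes at the given point, while the factors
$(1/x_i,ax_i)_{\la_1}$ do not.

\emph{Statements (3) and (9).} Since $M_{\nu0}(d,b/r)=\Delta_\nu(d|qb/a)$,
the column of $Z$ indexed by the empty partition is
\[
Z_0(x;r;a,b)=M(B,d)\,\Delta(d|qb/a)\,\big(\Lambda_\nu(x;r;a,b)\big)_\nu.
\]
The substitution $(x,a,b)\mapsto(x/s,as^2,bs)$ changes neither $d$ nor
$\Lambda$. Eliminate $\Lambda$, using $\Delta(d|qb/a)^{-1}=\Delta(d|qb/r)$,
and apply \eqref{eq:B}:
\begin{equation}\label{eq:J}
\begin{aligned}
Z_0(x/s;r;as^2,bs)
&=M(sB,d)\,\Delta(d|qb/(as),qb/r)\,M(d,B)\,Z_0(x;r;a,b)\\
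&=M(sB,B|r^N,asr^{N-1})\,Z_0(x;r;a,b).
\end{aligned}
\end{equation}
For $r=t$ and $N=n$, \eqref{eq:both} and \eqref{eq:P} give
$Z_{\la0}/\Delta_\la(B|t^n)=W_\la/P_\la(B)$, and \eqref{eq:J} is
\eqref{eq:WJ}. Since $n$ is arbitrary, (9) is included.

\emph{Statement (2).} In \eqref{eq:WJ} put $s=a't^{n-1}/b$ and
$x=q^\nu t^{\delta(n)}$. The right side becomes
\[
\sum_{\mu\subseteq\la\cap\nu}
\frac{K_\mu(B)\,W_\mu(q^\la t^{\delta(n)};a',b)\,
      W_\mu(q^\nu t^{\delta(n)};a,b)}
     {P_\mu(B)\,\Delta_\mu(B|aa't^{2n-2}/b)},
\]
which has the stated symmetry.

\emph{Statement (4).} By \eqref{eq:both},
$\Omega(1/r;r;ar^2,br)=M(br,b|ar)$. With $g=a/b^2$ the claim is therefore
$X(brs,b)=X(brs,br)X(br,b)$.

\emph{Statement (7).} At the point $xr^{\delta(N)}$ the product
\eqref{eq:Lambda} telescopes to
$\Lambda=\Delta(B|u,v)\Delta(b/r|u,v)^{-1}$, where $u=1/x$ and
$v=axr^{N-1}$. Since $uv=qB(b/r)/d$, \eqref{eq:Z} and \eqref{eq:A} give
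$Z=M(B,b/r|u,v)$. By \eqref{eq:both} this is (7).

\emph{Statement (5).} Here $c,d,e,f,g$ are the parameters of (5), and
$w=b/d$. Since $fg=q\gamma b/z$ and $ce=qbw/\gamma$, \eqref{eq:B} applies
both to the first three and to the last three factors of
\[
M(z,\gamma)\,\Delta(\gamma|f,g)\,M(\gamma,b)\,\Delta(b|c,e)\,M(b,w).
\]
Equating the results,
\begin{multline*}
\Delta(z|qb/f,qb/g)\,\big[M(z,b)\,\Delta(b|c,e,f,g)\,M(b,w)\big]\\
=\big[M(z,\gamma)\,\Delta(\gamma|\gamma c/b,\gamma e/b,f,g)\,
M(\gamma,w)\big]\,\Delta(w|c,e).
\end{multline*}
The $(\nu,\tau)$ entries of the two brackets are the two series in (5),
multiplied by $\Delta_\nu(z|z/b)K_\tau(w)$ and by
$\Delta_\nu(z|z/\gamma)K_\tau(w)$ respectively. So the second series is the
first times
\[
\frac{\Delta_\nu(z|qb/f,qb/g,z/b)}
     {\Delta_\nu(z|z/\gamma)\,\Delta_\tau(w|c,e)},
\]
which is the prefactor in (5). This completes the proof of
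Theorem~\ref{thm:main}.\qed

\section{The $\omega$--Jackson Sum}\label{sec:omega}

Identity \eqref{eq:J} holds for all $r$ and $N$, so it also contains the
second Jackson sum of \cite{CG}.

\begin{theorem}[Coskun--Gustafson]
For $x=(x_1,\dots,x_N)$,
\begin{multline*}
\frac{(qb,qb/a)_\la}{(s,as)_\la}\,
\frac{\omega_\la(x/s;r;as^2r^{1-N},bsr^{1-N})}
     {\omega_\la(r^{-N};r;qbsr^{N-1},bs)}\\
=\sum_{\mu\subseteq\la}\frac{(qb/(as))_\mu}{(as)_\mu}\,
K_\mu(b)\,W_\mu[\la;bs,b]\,
\frac{\omega_\mu(x;r;ar^{1-N},br^{1-N})}
     {\omega_\mu(r^{-N};r;qbr^{N-1},b)}.
\end{multline*}
\end{theorem}

\begin{proof}
In \eqref{eq:J} replace $(a,b)$ by $(ar^{1-N},br^{1-N})$, so that $B$
becomes $b$. By \eqref{eq:omega},
$\omega_\mu(r^{-N};r;qbr^{N-1},b)=\Delta_\mu(b|r^N)/\Delta_\mu(b|r)$. By
\eqref{eq:both}, the quotient of $\omega$ functions on the right is
therefore $Z_{\mu0}/\Delta_\mu(b|r^N)$, and likewise on the left with $bs$
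in place of $b$. According to \eqref{eq:J}, these two columns are related
by the matrix $M(bs,b|as)$, which is the assertion.
\end{proof}

\end{document}
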